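\documentclass[11pt,a4paper]{article}

\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\VC}{\hbox{\tt vc}}
\newcommand{\UN}{\hbox{\tt unsat}}
\newcommand{\eps}{\varepsilon}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Shortest Braid Words Are Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the length of a braid in the Artin generators, with the number of strands as part of the input,
has no polynomial-time approximation scheme unless P$=$NP. This remains true for braids given by a diagram
in which any two strands cross at most twice.
\end{abstract}

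\section{Introduction}

The \DEF{braid group} $B_N$ has the generators $\sigma_1,\dots,\sigma_{N-1}$ and two kinds of relations:
\begin{itemize}
\item $\sigma_i\sigma_j=\sigma_j\sigma_i$ whenever $|i-j|\ge 2$;
\item $\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1}$ for $1\le i\le N-2$.
\end{itemize}

A \DEF{word} is a finite sequence of letters $\sigma_i^{\pm1}$. It is pictured as a diagram of $N$ strands that
run side by side. The letter $\sigma_i$ exchanges the strands in places $i$ and $i+1$, with the left one passing over
the right one; in $\sigma_i^{-1}$ the left one passes under. The \DEF{length} $|\beta|$ of a braid $\beta$ is the least
number of letters in a word that represents $\beta$, that is, the least number of crossings in such a diagram.

In 1991, Paterson and Razborov~\cite{PR} proved that recognizing shortest words is co-NP-complete.
Hence the problem below cannot be solved exactly in polynomial time, unless P$=$NP.
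\begin{quote}
	{\sc BraidLength}.\\
	\emph{Instance:} An integer $N$ and a word representing a braid $\beta\in B_N$.\\
	\emph{Feasible solutions:} Words representing $\beta$.\\
	\emph{Measure:} Number of letters.\\
	\emph{Goal:} Minimization.
\end{quote}
For many purposes a good estimate of $|\beta|$ would be enough. This is the case for the length-based attacks
in braid group cryptography, and the search for such estimates is discussed by Myasnikov and
Ushakov~\cite[Section 5.2]{MU} and by Hock and Tsaban~\cite{HT}. The theorem of Paterson and Razborov is about
the exact value. As far as we know, a polynomial-time approximation scheme had not been excluded under
any standard assumption.

We exclude it assuming only P$\ne$NP. More precisely, for some constant $\eps>0$ it is NP-hard to
distinguish $|\beta|\le\Lambda$ from $|\beta|\ge\Lambda+\eps N^2$, where $\Lambda$ is part of the input,
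even if any two strands cross at most twice in the input word. Such braids have length less than $N^2$, so a
$(1+\eps)$-approximation is NP-hard as well.

The reduction is from vertex cover. Thick cables of parallel strands follow a fixed arrangement of lines, and
each vertex is a single strand that runs beside one cable. Putting the vertex in the cover corresponds to taking
its strand across the cable and back. Cables already appear in~\cite{PR}. The accounting with two weights, where only
the crossings with the heavy part are counted precisely, was used by Cabello~\cite{Cab} for the crossing number of graphs.
In our setting there is an additional obstacle: the diagrams built from different covers must all represent
the \emph{same} braid. We can arrange this when the graph has a layout on a bounded number of tracks, and therefore we
need a gap for vertex cover in such graphs. (Marc~\cite{Marc} recently reduced vertex cover to a different problem
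about braids, the number of braid moves between two words of equal length.)

Little is known about algorithms with a guarantee. For three strands, a shortest word can be found in
polynomial time~\cite{Ber,Wie}. For general $N$, Garside normal forms give an
$O(N^2)$-approximation~\cite{HT}. Garber~\cite{Gar} surveys the problem and its role in cryptography.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Geometric braids.}
We recall some standard facts; see~\cite[Chapter 1]{KT}. A \DEF{geometric braid} consists of $N$ continuous paths
$t\mapsto(x_a(t),z_a(t))\in\RR^2$, the strands, defined on a common time interval. No two strands are ever at the same point, and
the numbers $x_a$ are distinct at both ends of the interval. We call $x_a$ the \DEF{position} and $z_a$ the \DEF{height} of the strand $a$.
Two strands \DEF{cross} when their positions are equal, and then the higher one passes over the lower one.
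If all crossings are transversal and there are $c$ of them, counted pair by pair, then a small perturbation turns the
geometric braid into a word with $c$ letters. Conversely, every word arises in this way. A continuous deformation through geometric braids,
with the ends fixed, does not change the element of $B_N$.

We name the strands of a braid $\beta$ by their initial places. The following data depend only on $\beta$, and not on the word that represents it:
the final order of the strands; the \DEF{signed count} of two strands, which is the sum of the exponents of the letters in which they
cross; and the \DEF{subbraid} formed by any subset of the strands.

\paragraph{Two triangles.}
Consider three strands $a,c,b$ that start in this order from left to right. Suppose that each pair crosses exactly once, with $a$ over $c$,
with $c$ over $b$, and with $b$ over $a$. Equivalently, the signed counts of $ac$, $cb$ and $ab$ are $1$, $1$ and $-1$. There are two such words:
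\[
	T_{\rm left}=\sigma_1\sigma_2^{-1}\sigma_1 \qquad\text{and}\qquad T_{\rm right}=\sigma_2\sigma_1^{-1}\sigma_2 .
\]
In the first one $c$ passes to the left of the crossing of $a$ and $b$, and in the second one it passes to the right.
They are different braids. To see this, use the homomorphism $B_3\to SL_2(\ZZ)$ given by
$\sigma_1\mapsto\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\sigma_2\mapsto\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$.
It sends $T_{\rm left}$ to $\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$ and
$T_{\rm right}$ to $\left(\begin{smallmatrix}2&-1\\-3&2\end{smallmatrix}\right)$.

\paragraph{Vertex cover on tracks.}
Let $\VC(G)$ be the smallest size of a vertex cover of a graph $G$. We say that $G$ is \DEF{on $k$ tracks} if it is given with a partition of $V(G)$ into
linearly ordered independent sets $V_1,\dots,V_k$, possibly empty, such that the edges between any two of them form a matching that respects the orders.
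Thus, if $uv$ and $u'v'$ are edges with $u<u'$ in $V_i$ and $v,v'\in V_j$, then $v<v'$. This is a special type of track layout~\cite{DPW}.

\begin{lemma}
\label{le:tracks}
	There are constants $k\ge2$ and $\delta>0$ for which the following task is NP-hard. Given a graph $G$ on $k$ tracks and an integer $\tau$,
	distinguish $\VC(G)\le\tau$ from $\VC(G)\ge\tau+\delta\,(|V(G)|+|E(G)|)$.
\end{lemma}

This lemma is only a tool for us. Having no reference to quote, we prove it in Section~\ref{sec:pcp}.
The next four known results are used only in that section.

\paragraph{Monotone expanders.}
Bourgain and Yehudayoff~\cite{BY} proved the following; see also~\cite{DW}. There are constants $d_0$ and $c_0>0$ such that, for each $m$, one can construct
in time polynomial in $m$ a multigraph $X_m$ on $\{1,\dots,m\}$ with two properties. Its edges are the pairs $(j,g(j))$, where $g$ ranges over $d_0$ strictly increasing
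partial maps. Every set $A$ of at most $m/2$ vertices is joined to its complement by at least $c_0|A|$ edges. (For bounded $m$ a path will do.)

Suppose that the vertices of $X_m$ are labeled, and that $b$ edges have different labels at their ends. Summing over the label classes other than a largest one, we see that
at most $2b/c_0$ vertices do not have the most frequent label.

\paragraph{Assignment testers.}
For each fixed $\theta>0$ there are a constant $\rho>0$ and a polynomial-time algorithm that turns a Boolean circuit into a 3-CNF formula
over the inputs of the circuit and some auxiliary variables, with the following guarantees~\cite{BGHSV,DR}. Each accepted input extends to a satisfying assignment.
If an assignment violates less than a fraction $\rho$ of the clauses, then its input part is within relative Hamming distance $\theta$ of an accepted input.

\paragraph{Routing.}
Let $q=2^R-1$, and let $H_q$ be the graph on $\ZZ_q$ that joins each $v$ to $v+1$ and to $2v$. Given a list of pairs of vertices in which each vertex
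occurs $O(1)$ times, one can join each pair by a walk in $H_q$, in polynomial time, so that each vertex is visited $O(R)$ times in total.

This is a form of the theorem of Bene\v s; see~\cite[Sections 3.2 and 3.3]{Lei}. The list splits into $O(1)$ matchings, and each matching extends to a permutation of the $R$-bit strings.
By that theorem, a permutation is a product of $2R$ permutations that can change only bit $1,\dots,R,R,\dots,1$, respectively.
We rotate all strings so that the active bit is always the last one. Modulo $q$, a rotation multiplies by $2^{\pm1}$, a change of the last bit adds $\pm1$, and at most two
strings have the same residue.

\paragraph{Small-bias sets.}
A multiset $\BB$ in $\ZZ_q$ is \DEF{$\lambda$-biased} if the average over $\BB$ of every nontrivial character has modulus at most $\lambda$.
One of size $O(\lambda^{-2}\log q)$ can be found deterministically in time polynomial in $q$ and $1/\lambda$~\cite{AR,WX}.
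For any $f\colon\ZZ_q\to[0,1]$, the function $v\mapsto\mathbb E_{b\in\BB}f(v-b)$ has the same mean as $f$ and, by Parseval's identity, variance at most $\lambda^2$.

\paragraph{Notation.}
We write $[m]=\{1,\dots,m\}$. The set $\ZZ_q$ is ordered as $0<1<\dots<q-1$, and products of ordered sets are ordered lexicographically.

\section{From Vertex Cover to Braid Length}
\label{sec:braid}

Let $G$ be a graph on $k\ge2$ tracks $V_1,\dots,V_k$, where $k$ is a constant. Put $n=|V(G)|+|E(G)|$, and let $W\ge n$ be an integer.
For $i<j$, let $E_{ij}$ be the set of edges between $V_i$ and $V_j$, ordered like their endpoints. When we write $e=uv\in E_{ij}$, we mean that $u\in V_i$ and $v\in V_j$.

A \DEF{fractional cover} is a function $f\colon V(G)\to[0,1]$ with $f(u)+f(v)\ge1$ for every edge $uv$. For each fractional cover $f$ we define
a family of strands $\Gamma_f$ on the time interval $[-2,2]$, in five steps.

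\begin{itemize}
\item[(i)] \emph{Lines.} Fix generic affine functions $L_1,\dots,L_k$ of $t$, with rational coefficients and decreasing slopes, and put $L_{ij}=(L_i+L_j)/2$ for $i<j$.
	We regard these $r=k(k+1)/2$ functions as lines in the $(t,x)$-plane. By genericity their slopes are distinct, and the only points on more than two lines are the
	points $p_{ij}$, each lying on exactly $L_i$, $L_j$ and $L_{ij}$. We rescale time so that all intersections have $|t|<1$.

	For each intersection point $p$, choose a closed interval $I_p\subset(-1,1)$ centered at the time of $p$. We take the intervals so short that those of distinct points on
	a common line are disjoint, and that the lines through $p$ stay within distance $1/20$ of each other during $I_p$.

\item[(ii)] \emph{Strands.} Each line carries $W$ \DEF{heavy} strands. In addition, $L_i$ carries one \DEF{light} strand for each vertex of $V_i$, and $L_{ij}$ carries one light
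	strand for each edge of $E_{ij}$. We identify the light strands with their vertices and edges. There are $N=n+rW$ strands.
	Give them distinct rational numbers $h_a$ of $O(\log N)$ bits, in $(0,1)$ for heavy strands and in $(1,2)$ for light strands.

\item[(iii)] \emph{Positions.} Put $f(a)=0$ if the strand $a$ is not a vertex. The \DEF{offset} of $a$ is
	\[
		o_a(t)~=~h_a-8f(a)\min\{1,\,2-|t|\}.
	\]
	Its position is $x_a=L_i+\eta\, o_a$ if it is carried by $L_i$, and $x_a=L_{ij}-\eta\, o_a$ if it is carried by $L_{ij}$.
	Note that $|o_a|\le8$. We choose the rational constant $0<\eta\le1/320$, depending only on the lines and the intervals, so small that strands of two lines meeting at $p$
	can cross only in the middle third of $I_p$. Offsets are constant there, so such strands cross exactly once.

\item[(iv)] \emph{Heights of the heavy strands.} If $A$, $B$, $C$ are heavy strands of $L_i$, $L_j$, $L_{ij}$, then
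	\begin{equation}
	\label{eq:heavy}
		x_A+x_B-2x_C~=~\eta\,(h_A+h_B+2h_C)~>~0 .
	\end{equation}
	Hence no three heavy strands ever have the same position, and we can prescribe freely which strand passes over at each crossing of two heavy strands.
	For all $A,B,C$ as above we let $A$ pass over $C$, $C$ over $B$, and $B$ over $A$. The other choices are arbitrary.
	We realize them with negative heights that do not depend on $f$.

\item[(v)] \emph{Heights of the light strands.} We first define base heights. During $I_p$, the light strands of the lines through $p$ get constant positive integers.
	These increase with the order on each line and are pairwise distinct, with one exception: if $p=p_{ij}$ and $e=uv\in E_{ij}$, then $u$, $v$ and $e$ get the same integer.
	Such integers exist because $E_{ij}$ is a matching that respects the orders, so the three lists can be merged.
	Along each line we interpolate linearly between consecutive intervals, and keep the values constant before the first and after the last.
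	Thus the base heights of two light strands of one line always differ by at least $1$.

	Let $\psi_{ij}\colon\RR\to[0,1]$ be a continuous function that is $1$ on the middle third of $I_{p_{ij}}$ and $0$ outside $I_{p_{ij}}$.
	For each $e=uv\in E_{ij}$, put $\alpha=x_u-x_e$ and $\gamma=x_v-x_e$. We add $\psi_{ij}\cdot(2\alpha-\gamma)$ to the height of $u$, and
	$\psi_{ij}\cdot(\alpha-2\gamma)$ to the height of $v$.
\end{itemize}

\begin{lemma}
\label{le:same}
	Each $\Gamma_f$ is a geometric braid, and all of them represent the same element $\beta=\beta(G,W)$ of $B_N$.
	For $i<j$, any three heavy strands, one from each of $L_i$, $L_{ij}$, $L_j$, form the subbraid $T_{\rm left}$.
	For each $e=uv\in E_{ij}$, the strands $u,e,v$ form the subbraid $T_{\rm right}$.
\end{lemma}
\begin{proof}
	During $I_{p_{ij}}$ we have $|\alpha|,|\gamma|\le1/20+16\eta\le1/10$. So a light strand is always within $3/10$ of its base height.
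	It follows that a light strand never collides with a heavy one, and that two light strands can collide only where they cross with equal base heights.
	This leaves the crossings among $u,v,e$ for an edge $e=uv\in E_{ij}$. At those crossings $\psi_{ij}=1$ and
	\begin{equation}
	\label{eq:light}
		\alpha+\gamma~=~\eta\,\bigl(h_u+h_v+2h_e-8f(u)-8f(v)\bigr)~<~0 .
	\end{equation}
	The three crossings occur at $\alpha=0$, at $\gamma=0$ and at $\alpha=\gamma$. The height differences $z_u-z_e$, $z_e-z_v$ and $z_v-z_u$ at these respective moments
	are all equal to $-(\alpha+\gamma)>0$. Hence there is no collision, and $u$ passes over $e$, $e$ over $v$, and $v$ over $u$.

	The fractional covers form a convex set, $\Gamma_f$ depends continuously on $f$, and its ends do not depend on $f$. Therefore all $\Gamma_f$ represent the same braid.

	At the start, the lines $L_i,L_{ij},L_j$ are in this order from left to right. By~\eqref{eq:heavy}, $C$ passes to the left of the crossing of $A$ and $B$.
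	By~\eqref{eq:light}, $e$ passes to the right of the crossing of $u$ and $v$. This identifies the two subbraids.
\end{proof}

Let $X$ be the number of pairs of strands that are carried by different lines. We are going to show that $|\beta|$ equals $X+2W\cdot\VC(G)$ up to an error of $n^2$.

\begin{lemma}
\label{le:upper}
	The braid $\beta$ satisfies
	\[
		|\beta|~\le~X+2W\cdot\VC(G)+n^2 .
	\]
	Moreover, a word for $\beta$ in which any two strands cross at most twice can be computed in time polynomial in $N$.
\end{lemma}
\begin{proof}
	Let $f$ be the indicator function of a vertex cover $S$, and count the crossings in $\Gamma_f$. Strands of different lines contribute $X$ crossings.
	Two strands of the same line stay at constant distance unless exactly one of them is in $S$. In that case their positions are distinct at $t=\pm2$ and for $|t|\le1$,
	and they cross, transversally, at most once in each of $(-2,-1)$ and $(1,2)$. This gives at most $2W|S|$ crossings between a light and a heavy strand, and
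	fewer than $n^2$ between two light strands. Taking a minimum cover $S$ proves the inequality.

	For the second claim take $S=V(G)$. The positions are piecewise linear with rational data, so we can sort the crossings by time, and (iv) and (v) tell
	which strand passes over at each of them. If several strands cross at one point, we reverse their order with one letter for each pair, the higher strand passing over.
\end{proof}

For the lower bound, fix any word $w$ that represents $\beta$. Because of their final order, two strands of different lines cross an odd number of times in $w$,
and two strands of the same line cross an even number of times. Call a pair of strands \DEF{bad} if it crosses more than once in $w$.

\begin{lemma}
\label{le:six}
	Let $e=uv\in E_{ij}$, and let $A,B,C$ be heavy strands of $L_i,L_j,L_{ij}$, respectively. If no two of $A,B,C$ form a bad pair, then one of $u,v,e$ forms a bad pair
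	with one of $A,B,C$.
\end{lemma}
\begin{proof}
	Suppose that none of these pairs is bad, and draw $w$ as a geometric braid. The six strands start in the order
	\[
		A,\ u,\ e,\ C,\ B,\ v .
	\]
	The pairs $Au$, $eC$ and $Bv$ do not cross, so at all times
	\[
		x_A<x_u,\qquad x_e<x_C,\qquad x_B<x_v .
	\]
	Every other pair of these six that contains a heavy strand crosses exactly once. In particular, because of their signed counts, the strands $A,C,B$ spell one of the words
	$T_{\rm left}$ and $T_{\rm right}$. By Lemma~\ref{le:same} it is $T_{\rm left}$. Their successive orders are therefore
	\[
		ACB,\qquad CAB,\qquad CBA,\qquad BCA .
	\]
	We now locate the crossings among the three light strands.
	\begin{itemize}
	\item When $u$ crosses $e$, we have $x_A<x_u=x_e<x_C$. The order of the heavy strands is $ACB$, so $u$ is to the left of $B$.
	\item When $u$ crosses $v$, both are to the right of $A$ and of $B$.
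	\item When $e$ crosses $v$, we have $x_B<x_v=x_e<x_C$. The order of the heavy strands is $BCA$, so $v$ is to the left of $A$.
	\end{itemize}
	The strand $u$ starts to the left of $B$ and crosses it once, so all crossings of $u$ with $e$ precede all crossings of $u$ with $v$.
	The strand $v$ starts to the right of $A$ and crosses it once, so all crossings of $u$ with $v$ precede all crossings of $e$ with $v$.

	Each of the three light pairs crosses an odd number of times. Hence the subbraid of $u,e,v$ is $\sigma_1^{a}\sigma_2^{b}\sigma_1^{c}$, where $a,b,c$ are the signed
	counts of $ue$, $uv$ and $ev$. By Lemma~\ref{le:same} this subbraid is $T_{\rm right}$, whose signed counts are $1,-1,1$. We get $T_{\rm right}=T_{\rm left}$, which is false.
\end{proof}

\begin{lemma}
\label{le:lower}
	The braid $\beta$ satisfies
	\[
		|\beta|~\ge~X+2W\cdot\VC(G).
	\]
\end{lemma}
\begin{proof}
	Let $b_1$ be the number of bad pairs with exactly one heavy strand, and $b_2$ the number with two. By parity, $w$ has at least $X+2(b_1+b_2)$ letters.

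	Choose one heavy strand from each line, uniformly and independently, and let $F$ be the set of chosen strands. Let $\pi$ be the probability that $F$ contains a bad pair.
	Then $\pi\le b_2/W^2$. Let $Z$ be the set of light strands that form a bad pair with a strand of $F$. Then $\mathbb E|Z|\le b_1/W$.

	If $F$ contains no bad pair, Lemma~\ref{le:six} says that $Z$ meets $\{u,v,e\}$ for every edge $e=uv$. Replacing each edge in $Z$ by one of its endpoints gives
	a vertex cover, so $|Z|\ge\VC(G)$. Consequently $b_1\ge(1-\pi)\,W\cdot\VC(G)$. Since $W\ge\VC(G)$,
	\[
		b_1+b_2~\ge~(1-\pi)\,W\cdot\VC(G)+\pi W^2~\ge~W\cdot\VC(G).\qedhere
	\]
\end{proof}

\begin{theorem}
\label{thm:main}
	For some constant $\eps>0$ the following task is NP-hard. Given an integer $\Lambda$ and a word for a braid $\beta\in B_N$ in which any two strands cross at most twice,
	distinguish $|\beta|\le\Lambda$ from $|\beta|\ge\Lambda+\eps N^2$.
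\end{theorem}
\begin{proof}
	Take $k$ and $\delta$ from Lemma~\ref{le:tracks}, and let $(G,\tau)$ be an instance of the task described there. Set
	\[
		W=\lceil1/\delta\rceil\, n,\qquad \Lambda=X+2W\tau+n^2,\qquad \eps=\bigl(1+r\lceil1/\delta\rceil\bigr)^{-2}.
	\]
	Then $\eps$ is a constant and $n^2=\eps N^2$. Lemma~\ref{le:upper} provides in polynomial time a word of the required form for $\beta=\beta(G,W)$.
	If $\VC(G)\le\tau$, the same lemma gives $|\beta|\le\Lambda$. If $\VC(G)\ge\tau+\delta n$, then Lemma~\ref{le:lower} gives
	\[
		|\beta|~\ge~X+2W\tau+2W\delta n~\ge~X+2W\tau+2n^2~=~\Lambda+\eps N^2 .\qedhere
	\]
\end{proof}

The braids in the theorem have $|\beta|<N^2$. When $|\beta|\le\Lambda$, any number between $|\beta|$ and $(1+\eps)|\beta|$ is thus smaller than $\Lambda+\eps N^2$,
and such a number tells the two cases apart.

\begin{corollary}
\label{cor:main}
	Unless P$=$NP, no polynomial-time algorithm approximates {\sc BraidLength} within the factor $1+\eps$, even if it only has to output a number and not a word.
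\end{corollary}

\section{From Satisfiability to Vertex Cover on Tracks}
\label{sec:pcp}

It remains to prove Lemma~\ref{le:tracks}. We use proof composition~\cite{AS,BGHSV,DR}, taking care that every step respects a linear order on the variables.

A \DEF{system} $\Phi$ has a linearly ordered set $U$ of variables, whose values are bit strings of a common length, and a list $E$ of constraints.
A constraint is a Boolean circuit applied to a tuple of at most six variables, its arguments, which need not be distinct. The system is \DEF{binary} if every
constraint has two arguments. Its \DEF{complexity} is an upper bound $s\ge2$ on the length of the values and the size of the circuits.
We write $\UN(\Phi)$ for the least number of constraints violated by an assignment, and say that $\Phi$ is \DEF{$\mu$-far} if $\UN(\Phi)\ge\mu|U|$.

A \DEF{chain} is a sequence of constraints with the same number of arguments along which, for every $i$, the $i$th argument strictly increases.
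A system has \DEF{width} $D$ if it is given with a partition of $E$ into $D$ chains, possibly empty. Then $|E|\le D|U|$, and a variable is the $i$th argument of at most $D$ constraints.
Throughout this section $d=d_0+1$.

The first lemma is the degree reduction of Papadimitriou and Yannakakis~\cite{PY}, with the order that Dvir and Wigderson~\cite{DW} use for the replacement product; see also~\cite{DSW}.

\begin{lemma}
\label{le:width}
	A system $\Phi$ of width $D$ and complexity $s$ can be transformed in polynomial time into a system $\Phi'$ of width $d$ and complexity $O(s)$, with $D|U|$ variables
	and values of the same length. If $\Phi$ is binary, so is $\Phi'$. If $\Phi$ is satisfiable, so is $\Phi'$. Moreover, $\UN(\Phi')\ge\UN(\Phi)/(1+12/c_0)$.
\end{lemma}
\begin{proof}
	The variables are the pairs $(j,u)\in[D]\times U$. We apply the constraints of the $j$th chain to the copies $(j,\cdot)$ of their arguments. Taken over all $j$, these form a single chain.
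	For each of the $d_0$ maps $g$ that define $X_D$, we add the constraints saying that $(j,u)$ and $(g(j),u)$ are equal, for all $u$ and all $j$ in the domain of $g$.
	They form one chain for each $g$. A satisfying assignment of $\Phi$ can be copied to $\Phi'$.

	Suppose that an assignment of $\Phi'$ violates $a$ constraints of the first kind and $b$ equalities. Give each $u$ the most frequent value of its copies.
	At most $2b/c_0$ copies have another value, and each copy occurs in at most six constraints of the first kind. Hence $\UN(\Phi)\le a+12b/c_0$.
\end{proof}

The next two lemmas start with the same preparation. Let $\Phi$ be a binary system of width $d$ and complexity $s$. Encode its values with a binary linear code of
length $\ell=s^{O(1)}$ and relative distance at least an absolute constant $\kappa>0$, constructible in polynomial time~\cite{Jus}.
For each $e\in E$, apply an assignment tester with $\theta=\kappa/20$ to a circuit that accepts $(y,y')$ exactly when $y$ and $y'$ encode two values satisfying $e$.
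Let $\varphi_e$ be the resulting formula. By repeating clauses cyclically and halving $\rho$, we may assume that all $\varphi_e$ have the same number $m=s^{O(1)}$ of clauses.
Then the following holds.
\begin{itemize}
\item[$(*)$] If an assignment violates fewer than $\rho m$ clauses of $\varphi_e$, then $y$ and $y'$ are within relative distance $\kappa/10$ of the codewords
	of two values that satisfy $e$.
\end{itemize}
We call the elements of $P=U\cup E$ \DEF{blocks}. We order $P$ by listing first $U$ and then the chains, one after the other. Note that $|P|\le(d+1)|U|$.

We now reduce the complexity from $s$ to a power of $\log s$. Routing constraints through a fixed network is a technique of Polishchuk and Spielman~\cite{PS}; Dinur and Meir~\cite{DM}
combine it with an agreement test, and Bafna, Minzer and Vyas~\cite{BMV} with redundancy against faults. We use the same ingredients on the cyclic group.

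\begin{lemma}
\label{le:shrink}
	A binary system $\Phi$ of width $d$ and complexity $s$ can be transformed, in time polynomial in $|U|$ and $s$, into a binary system $\Phi'$ of width $d$ and
	complexity $O(\log^7 s)$. If $\Phi$ is satisfiable, so is $\Phi'$. If $\Phi$ is $\mu$-far, then $\Phi'$ is $\Omega(\mu)$-far.
\end{lemma}
\begin{proof}
	Let $R\ge2$ be the least integer with $q=2^R-1\ge\max\{\ell,m\}$. Thus $R=O(\log s)$. We construct two systems $\Phi_1$ and $\Phi_2$, both with the variables $P\times\ZZ_q$.

	\medskip\noindent\emph{The system $\Phi_1$.}
	For $u\in U$, the variable $(u,v)$ holds one bit. It is meant to be bit number $v\bmod\ell$ of the codeword of $u$.
	Let $e\in E$ have the arguments $(u,u')$. The variable $(e,v)$ holds five bits, called slots. They stand for the following variables of $\varphi_e$: bit $v\bmod\ell$ of $y$,
	the same bit of $y'$, and the three variables of clause $v\bmod m$.

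	For each variable of $\varphi_e$, connect the slots that stand for it by a copy of the expander of the appropriate size.
	Route all edges of these expanders as walks in $H_q$, visiting each vertex $O(R)$ times. The variable $(e,v)$ holds one more bit for each visit to $v$.
	All values are padded to a common length $O(R)$. We check that:
	\begin{itemize}
	\item the first two slots of $(e,v)$ equal the bits of $(u,v)$ and $(u',v)$;
	\item the other three slots satisfy their clause;
	\item the bits of consecutive visits of a walk are equal, and the first and last bits equal the slots that the walk connects.
	\end{itemize}
	A \DEF{link} is a triple $(p,p',g)$ with $p,p'\in P$ and $g\colon\ZZ_q\to\ZZ_q$. The four links of $e$ are
	\[
		(e,u,\mathrm{id}),\qquad (e,u',\mathrm{id}),\qquad (e,e,v\mapsto v+1),\qquad (e,e,v\mapsto2v).
	\]
	We group the checks into $4q$ constraints for $e$, namely one with the arguments $(p,v)$ and $(p',g(v))$ for each link $(p,p',g)$ of $e$ and each $v$.
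	Checks that involve only $(e,v)$ go into the first link. If $\Phi$ is satisfiable, then so is $\Phi_1$.

	Given an assignment $Y$ of $\Phi_1$, we decode each $u\in U$ to a value whose codeword, repeated cyclically to length $q$, is nearest to $Y(u,\cdot)$.
	We claim that, for an absolute constant $c>0$:
	\begin{itemize}
	\item[$(**)$] If $Y$ violates fewer than $cq/R$ of the $4q$ constraints for $e$, then the decoded values satisfy $e$.
	\end{itemize}
	A violated constraint concerns $O(R)$ walks, so $O(cq)$ expander edges connect slots with different bits. Give each variable of $\varphi_e$ the majority value of its slots.
	Then only $O(cq)$ slots disagree with this majority assignment. Hence, for all but $O(cq)$ elements $v$, the majority assignment satisfies clause $v\bmod m$, and its
	strings $y$ and $y'$ have $Y(u,v)$ and $Y(u',v)$ as bit number $v\bmod\ell$.

	Each residue modulo $m$ occurs at least $q/(2m)$ times, so the majority assignment violates $O(cm)$ clauses. For small $c$ we can apply $(*)$, and we obtain two values that satisfy $e$.
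	Each residue modulo $\ell$ occurs between $q/(2\ell)$ and $2q/\ell$ times. Thus the repeated code has relative distance at least $\kappa/2$, while $Y(u,\cdot)$ and $Y(u',\cdot)$
	are within $\kappa/5+O(c)<\kappa/4$ of the repeated codewords of those two values. They are therefore the decoded values, which proves $(**)$.

	\medskip\noindent\emph{The system $\Phi_2$.}
	We have lost a factor $R$, and we now recover it. Choose $\lambda=\Theta(R^{-1/2})$ with $12\cdot10^4\lambda^2<c/R$. Let $\BB_0$ be a $\lambda$-biased multiset in $\ZZ_q$ of size $O(R^2)$,
	and let $\BB$ be the multiset union of $2^i\BB_0$ for $0\le i<R$. Since $2^R=1$ in $\ZZ_q$, the multiset $\BB$ is $\lambda$-biased and invariant under doubling. Its size is $O(R^3)$.
	For the map $g$ of a link, let $\bar g$ be its linear part, which is the identity or the doubling. Then $g$ is a bijection, $g(v+b)=g(v)+\bar g(b)$, and $\bar g$ preserves $\BB$.

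	In $\Phi_2$, the variable $(p,v)$ holds two tables whose entries are values of $\Phi_1$. The table $M_{p,v}(b)$ is indexed by the distinct elements $b$ of $\BB$, and the table
	$S_{p,v}(b,b')=S_{p,v}(b',b)$ by unordered pairs of them, with $b=b'$ allowed. There are two kinds of constraints.
	\begin{itemize}
	\item For each block $p$, each $v$, and each $b\in\BB$ counted with multiplicity, the constraint $\mathrm{Agr}_p(v,b)$ has the arguments $(p,v)$ and $(p,v+b)$. It requires that
		$S_{p,v}(b,b')=M_{p,v+b}(b')$ for all $b'\in\BB$.
	\item For each link $(p,p',g)$ and each $v$, there are $|\BB|$ copies of a constraint with the arguments $(p,v)$ and $(p',g(v))$. It requires that, for all $b\in\BB$, the entries
		$M_{p,v}(b)$ and $M_{p',g(v)}(\bar g(b))$ satisfy the constraint of $\Phi_1$ for this link at $v+b$.
	\end{itemize}
	So each block and each link has a \DEF{group} of $q|\BB|$ constraints. If $Y$ satisfies $\Phi_1$, then $M_{p,v}(b)=Y(p,v+b)$ and $S_{p,v}(b,b')=Y(p,v+b+b')$ satisfy $\Phi_2$.

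	The complexity of $\Phi_2$ is $O(R|\BB|^2)=O(R^7)$. Each translation of $\ZZ_q$, and the doubling, is the union of two increasing partial maps.
	Hence the constraints of the first kind form $2|\BB|$ chains, and those of the last two links of all $e$ form $4|\BB|$ chains.
	The first two links give $2|\BB|$ chains for each chain of $\Phi$. The width of $\Phi_2$ is thus $(2d+6)|\BB|$.

	\medskip\noindent\emph{Soundness.}
	Take any assignment of $\Phi_2$. Let $Y(p,v)$ be a most likely value of $M_{p,v-b}(b)$ for a random $b\in\BB$, and decode $Y$ as above.
	Let $e\in E$ have the arguments $(u,u')$. Suppose that at most a fraction $1/100$ of the constraints is violated in each of the groups of $e$, $u$, $u'$ and the four links of $e$.
	We show that the decoded values satisfy $e$.

	For $p\in\{e,u,u'\}$, let $f_p(v)$ be the probability over $b\in\BB$ that $\mathrm{Agr}_p(v-b,b)$ is violated. For a link $\omega$ of $e$, let $f_\omega(v)$ be $1$ if its constraint of $\Phi_2$ at $v$ is violated,
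	and $0$ otherwise. All these functions have mean at most $1/100$. Call $v$ \DEF{good} for such a function $f$ if $\mathbb E_b f(v-b)\le1/50$.
	By Chebyshev's inequality, at most $10^4\lambda^2q$ elements are not good for $f$.

	Let $v$ be good for $f_p$. Pick $b,b'\in\BB$ independently and put $v_0=v-b-b'$. The constraint $\mathrm{Agr}_p(v_0,b)$ is violated with probability
	$\mathbb E_{b'}f_p(v-b')\le1/50$, and by symmetry so is $\mathrm{Agr}_p(v_0,b')$. When both hold,
	\[
		M_{p,v-b'}(b')~=~S_{p,v_0}(b,b')~=~S_{p,v_0}(b',b)~=~M_{p,v-b}(b).
	\]
	So two independent samples of $M_{p,v-b}(b)$ agree with probability at least $24/25$. It follows that $M_{p,v-b}(b)=Y(p,v)$ with probability at least $24/25$.

	Now let $\omega=(p,p',g)$ be a link of $e$. Suppose that $v$ is good for $f_p$ and $f_\omega$, and that $g(v)$ is good for $f_{p'}$. For a random $b$, with probability at least $1-2/25-1/50>0$ we have
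	\[
		M_{p,v-b}(b)=Y(p,v),\qquad M_{p',\,g(v)-\bar g(b)}(\bar g(b))=Y(p',g(v)),\qquad f_\omega(v-b)=0 .
	\]
	Since $g(v-b)=g(v)-\bar g(b)$, these three facts imply that $Y$ satisfies the constraint of $\Phi_1$ for $\omega$ at $v$.
	Therefore $Y$ violates at most $4\cdot3\cdot10^4\lambda^2q<cq/R$ of the constraints for $e$, and $(**)$ shows that the decoded values satisfy $e$.

	If $\Phi$ is $\mu$-far, the decoded values violate at least $\mu|U|$ constraints $e$. For each of them, one of the groups listed above has more than $q|\BB|/100$ violated constraints.
	A group is listed for at most $2d$ constraints $e$, so
	\[
		\UN(\Phi_2)~\ge~\frac{\mu\,|U|\,q\,|\BB|}{200\,d}.
	\]
	Let $\Phi'$ be the result of applying Lemma~\ref{le:width} to $\Phi_2$. It has $O(|U|\,q\,|\BB|)$ variables, and hence it is $\Omega(\mu)$-far.
\end{proof}

Once the complexity is very small, we can afford the Hadamard code and pass to single bits.

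\begin{lemma}
\label{le:bits}
	A binary system $\Phi$ of width $d$ and complexity $s$ can be transformed, in time $|U|^{O(1)}2^{s^{O(1)}}$, into a system $\Phi'$ of width $d$ whose values are single bits.
	If $\Phi$ is satisfiable, so is $\Phi'$. If $\Phi$ is $\mu$-far, then $\Phi'$ is $\Omega(\mu)$-far.
\end{lemma}
\begin{proof}
	Associate a string $y_p$ of $K=s^{O(1)}$ Boolean unknowns with each block $p$. For $u\in U$ it stands for the codeword of $u$, and for $e\in E$ it stands for the auxiliary variables of $\varphi_e$,
	with padding in both cases. If $e$ has the arguments $(u,u')$, we regard $\varphi_e$ as a formula in the bits of $y_u$, $y_{u'}$ and $y_e$.

	We define a system $\Phi_1$ with a bit $h(p,z)$ for each $(p,z)\in P\times\{0,1\}^K$. Let $z^i$ denote $z$ with its $i$th bit flipped.
	For each $e\in E$, each $j\in[m]$ and each $z$ there is one constraint. It is the $j$th clause of $\varphi_e$, where bit $i$ of $y_p$ is replaced by $h(p,z)\oplus h(p,z^i)$. It has six arguments.
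	If $\Phi$ is satisfiable, choose strings $y_p$ that satisfy all $\varphi_e$, and let $h(p,z)$ be the inner product of $y_p$ and $z$ modulo $2$. This satisfies $\Phi_1$.

	Suppose that $\Phi$ is $\mu$-far, and take any $h$. For each fixed $z$, the bits $h(p,z)\oplus h(p,z^i)$ define strings $y_p$. Decode each $y_u$ to a nearest codeword.
	The decoded values violate at least $\mu|U|$ constraints $e$, and by $(*)$ at least $\rho m$ clauses of each such $\varphi_e$ are violated. Summing over $z$ gives
	$\UN(\Phi_1)\ge\mu\rho\, m\,|U|\,2^K$.

	To bound the width, classify the constraint $(e,j,z)$ by $j$, by the chain of $e$, and by two data for each of the three literals of the clause:
	which of $y_u,y_{u'},y_e$ it reads, and the bit $z_i$, where $i$ is the index that it reads. There are at most $216\,dm$ classes.
	Each class, listed in the order of $(e,z)$, is a chain. When $e$ increases, the block of each argument increases. When $e$ is fixed, we use that $z\mapsto z^i$
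	is increasing on the strings with a prescribed bit $z_i$.

	Lemma~\ref{le:width} turns $\Phi_1$ into a system $\Phi'$ of width $d$ with $O(m\,|U|\,2^K)$ variables, which is therefore $\Omega(\mu)$-far.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:tracks}]
	We reduce from the satisfiability of a circuit of size $s$. The circuit is a binary system with one variable and one constraint, whose two arguments coincide.
	This system is either satisfiable or $1$-far. Two applications of Lemma~\ref{le:shrink} bring the complexity down to $(\log\log s)^{O(1)}$, and then Lemma~\ref{le:bits} takes polynomial time.
	We obtain a system $\Phi$ of width $d$, with one-bit variables $U$ and constraints $E$. It is satisfiable if the circuit is, and otherwise it is $\mu$-far for an absolute constant $\mu>0$.

	Let $G$ be the conflict graph of Feige et al.~\cite{FGLSS}. Its vertices are the pairs $(e,a)$, where $e\in E$ and $a$ is an assignment to the variables of $e$ that satisfies $e$.
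	Two vertices are adjacent if they give different values to some variable. The largest independent set has size $|E|-\UN(\Phi)$. With $\tau=|V(G)|-|E|$, this means that
	\[
		\VC(G)~=~\tau+\UN(\Phi).
	\]
	The graph has at most $64\,d\,|U|$ vertices, and its degree is bounded by a constant. So $|V(G)|+|E(G)|=O(|U|)$, and we have the required gap.

	Finally, we put $G$ on tracks. Color the vertices greedily, with a constant number of colors, so that distinct vertices at distance at most $2$ get different colors.
	For each edge fix a variable on which its ends disagree, and at each end record an index of an argument equal to this variable. Two vertices $(e,a)$ belong to the same track if they have
	\begin{itemize}
	\item the same chain of $e$, and the same tuple of bits given by $a$ to the arguments;
	\item the same color;
	\item the same set of pairs (color of a neighbor, index recorded at this end of the edge to that neighbor).
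	\end{itemize}
	The number of tracks is bounded by a constant $k$, and each track is independent. The vertices of a track come from different constraints of one chain, and we order them as in that chain.

	Consider two tracks. By the choice of the coloring, the edges between them form a matching. By the third condition, all these edges record the same index $i$ in the first track and
	the same index $i'$ in the second. For each such edge, the $i$th argument at one end is the $i'$th argument at the other end. Both arguments strictly increase along their
	chains, so the matching respects the orders.
\end{proof}

\section{Conclusions}

The constant $\eps$ in Theorem~\ref{thm:main} depends on the monotone expanders and on the assignment testers. It is tiny, and we have not tried to estimate it.
A wide gap remains between the factor $1+\eps$ and the factor $O(N^2)$ given by normal forms. Our braids cannot close it: their permutation alone forces
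$X=\Omega(N^2)$ crossings, so the input word is already within a constant factor of the optimum. We do not know whether {\sc BraidLength} has a constant-factor approximation algorithm.

The reduction needs an unbounded number of strands, and it says nothing about a fixed group $B_N$. It also uses that the ends of the strands are fixed, because this
determines the side of its cable on which each light strand starts. A further argument would be needed to obtain the same hardness for the shortest braid in a conjugacy class.

\end{document}
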